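\documentclass[12pt]{amsart}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\wt}{\mathrm{wt}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\KKoh}{\mathsf{KKoh}}
\newcommand{\GKKoh}{\mathsf{GKKoh}}
\newcommand{\SKKoh}{\mathsf{SKKoh}}
\newcommand{\SVRT}{\operatorname{SVRT}}
\newcommand{\bx}{\blacksquare}
\newcommand{\gh}{\boxtimes}

\title{A two-column inequality for $K$-Kohnert diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
St.~Dizier proved that the $K$-Kohnert diagrams of a 1432-avoiding permutation are in bijection with its set-valued Rothe tableaux, and deduced the Ross--Yong and Robichaux rules for its Grothendieck polynomial. We give a short proof from one counting inequality, which holds for every permutation and is preserved by all four kinds of Kohnert move. We also verify St.~Dizier's two counterexamples to Robichaux's rule by hand, and prove the Kohnert-theoretic characterization of 1432-avoidance directly.
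\end{abstract}

\maketitle

\section{Introduction}

Kohnert's rule \cite{Kohnert,Winkel} computes the Schubert polynomial of a permutation $w$ by moving the boxes of its Rothe diagram upward. To compute the Grothendieck polynomial $\mathfrak{G}_w$ of Lascoux and Sch\"utzenberger \cite{LS}, Ross and Yong \cite{RY} proposed letting a moving box leave a ghost behind. Robichaux \cite{Rob} found that this can give too few diagrams, proposed letting the ghosts move as well, and proved both rules when $w$ avoids 321.

St.~Dizier \cite{StD} showed that the revised rule can err in either direction, but that both rules are correct when $w$ avoids 1432. The theorem behind the positive result is a bijection between $K$-Kohnert diagrams and the set-valued Rothe tableaux of Fan and Guo \cite{FG}. Its hard part is to show that the filling read from a diagram has weakly decreasing rows. The proof in \cite{StD} takes the first move at which this fails, follows the entries changed by that move, and extracts a 1432-pattern through a chain of lemmas. Ghost moves are then treated by a second argument.

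We reprove the bijection (Theorem~\ref{thm:main}) without that analysis. We show instead that any two columns of a diagram satisfy a counting inequality (Lemma~\ref{lem:ineq}). This requires no tableaux and no pattern avoidance, and it covers ghost moves at no cost. When $w$ avoids 1432, a comparison of two columns of the Rothe diagram turns the inequality into the row condition. The Ross--Yong and Robichaux rules then follow together.

The theorems and counterexamples below are St.~Dizier's, as are the notion of a thread and the maps $\Theta_w$ and $\Xi_w$. The model for our inequality is a lemma of Assaf and Searles \cite[Lemma~2.2]{AS}, which gives it for ordinary Kohnert moves on a left-justified diagram. We extend their count to ghosts and to columns that are not nested.

\subsection*{Outline}
Section~\ref{sec:back} fixes notation. Section~\ref{sec:conj} states the two conjectures, proves the inequality, and checks the counterexamples. Section~\ref{sec:1432} proves the bijection; the only earlier results it uses are Lemmas~\ref{lem:threads} and~\ref{lem:ineq}. Section~\ref{sec:simple} characterizes 1432-avoidance. As in \cite{StD}, the passage from the bijection to $\mathfrak{G}_w$ uses the formula of Fan and Guo, and Appendix~\ref{sec:app} gives a short proof of that formula from pipe dreams.

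\section{Background}
\label{sec:back}

\subsection{Permutations and Rothe Diagrams}

Let $[n]=\{1,\ldots,n\}$, and write $w\in S_n$ as the word $w(1)\cdots w(n)$. An \emph{inversion} is a pair of values with the larger one on the left, and $\ell(w)$ is the number of inversions. A \emph{1432-pattern} consists of positions $a<r<s<t$ with $w(a)<w(t)<w(s)<w(r)$.

We use matrix coordinates, so row $1$ is on top. The \emph{Rothe diagram} of $w$ and its columns are
\[
D(w)=\{(r,c)\in[n]^2\mid r<w^{-1}(c),\ c<w(r)\},\qquad D_c=\{r\mid (r,c)\in D(w)\}.
\]
The definition immediately gives the \emph{northwest property}:
\begin{equation}
\label{eq:nw}
D_d\cap[r]\subseteq D_c\qquad\text{whenever } r\in D_c\text{ and } c<d.
\end{equation}

\subsection{Grothendieck Polynomials}

We write a \emph{pipe dream} as $P=P_1|P_2|\cdots|P_{n-1}$, where the \emph{row} $P_t$ is a strictly decreasing word in the letters $t,\ldots,n-1$. A letter $k$ in $P_t$ stands for a crossing tile at $(t,k-t+1)$. Let $\wt(P)_t$ be the length of $P_t$. We omit trailing zeros from weights.

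Start from $12\cdots n$ and read $P$ from left to right. A letter $k$ \emph{compares} the values in positions $k$ and $k+1$, and swaps them if the smaller is on the left. Let $\PD(w)$ be the set of pipe dreams that produce $w$. An inversion is never undone, so the pairs compared by $P\in\PD(w)$ are exactly the inversions of $w$. The following formula may be taken as the definition of $\mathfrak{G}_w$.

\begin{theorem}[\cite{FK}]
\label{thm:pd}
For every $w\in S_n$,
\[\mathfrak{G}_w=\sum_{P\in\PD(w)}(-1)^{|\wt(P)|-\ell(w)}x^{\wt(P)}.\]
\end{theorem}

\section{The Ross--Yong and Robichaux Conjectures}
\label{sec:conj}

A \emph{grave diagram} $E$ marks each cell of $[n]^2$ as a \emph{box}, a \emph{ghost}, or \emph{empty}. Boxes and ghosts are the \emph{occupied} cells, and $\wt(E)_i$ is the number of them in row $i$.

\begin{definition}
Let $(q,c)$ be the rightmost occupied cell in row $q$. Suppose that for some $p<q$, the cell $(p,c)$ is empty and the cells $(p+1,c),\ldots,(q,c)$ are all boxes or all ghosts. A \emph{move} at row $q$ carries the occupant of $(q,c)$ to $(p,c)$. It is a \emph{box move} or a \emph{ghost move} according to what is carried. An \emph{ordinary} move leaves $(q,c)$ empty, and a \emph{$K$-move} leaves a ghost there. A box move is \emph{simple} if $p=q-1$.
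\end{definition}

Regard $D(w)$ as a grave diagram with no ghosts. Its closures under simple moves, under box moves, and under all moves are, respectively,
\[\SKKoh(w)\subseteq\KKoh(w)\subseteq\GKKoh(w).\]
A second argument $\alpha$, as in $\PD(w,\alpha)$, selects the elements of weight $\alpha$.

\begin{conjecture}[Ross--Yong \cite{RY}]
\label{conj:ry}
For all $w$ and $\alpha$, $\#\KKoh(w,\alpha)=\#\PD(w,\alpha)$.
\end{conjecture}

\begin{conjecture}[Robichaux \cite{Rob}]
\label{conj:rob}
For all $w$ and $\alpha$, $\#\GKKoh(w,\alpha)=\#\PD(w,\alpha)$.
\end{conjecture}

\subsection{The Two-Column Inequality}

A \emph{thread} is a box together with those ghosts for which it is the nearest box above in the same column. The threads of a column are numbered from the top, and a thread \emph{ends} at its lowest cell.

\begin{lemma}
\label{lem:threads}
In any $E\in\GKKoh(w)$, the occupied cells of column $c$ form $\#D_c$ threads. For each $k$, no move lowers the end of the $k$th thread.
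\end{lemma}

\begin{proof}
We induct on the number of moves. A box move from row $q$ to row $p$ has the same outcome as raising each box in rows $p+1,\ldots,q$ of that column by one row, and possibly adding a ghost in row $q$. Seen this way, the boxes keep their order and their ghosts, and a new ghost joins the thread that previously occupied its cell. In a ghost move, rows $p,\ldots,q$ of the column contain no box, so the ghost rises within its own thread.
\end{proof}

For a grave diagram, set
\begin{align*}
b_c(i)&=\#\{\text{boxes of column $c$ in rows $1,\ldots,i$}\},\\
e_d(i)&=\#\{\text{threads of column $d$ that end in rows $1,\ldots,i$}\}.
\end{align*}

\begin{lemma}
\label{lem:ineq}
For any $w\in S_n$, every $E\in\GKKoh(w)$ satisfies
\[b_c(i)-e_d(i)\leq\#(D_c\setminus D_d)\qquad\text{for all $c<d$ and all $i$.}\]
\end{lemma}

\begin{proof}
For $E=D(w)$ the left side is $\#(D_c\cap[i])-\#(D_d\cap[i])$, so the bound holds. By Lemma~\ref{lem:threads}, no move decreases $e_d(i)$. A move increases $b_c(i)$ only if it carries a box from $(q,c)$ to $(p,c)$ with $p\leq i<q$. After such a move, column $c$ has boxes in all of the rows $i+1,\ldots,q-1$. The cell $(q,d)$ is empty, because $(q,c)$ was rightmost. Hence
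\[e_d(q)-e_d(i)\ \leq\ q-1-i\ =\ b_c(q)-b_c(i).\]
Thus $b_c(i)-e_d(i)\leq b_c(q)-e_d(q)$. The move did not change the right side, so the bound persists.
\end{proof}

\subsection{The Counterexamples}

The next two propositions are from \cite[Section~3]{StD}, where the pipe dreams are counted by computer. They are not used later. We write $q$ for an ordinary move at row $q$ and $\hat q$ for a $K$-move. A subscript records the column in which a group of moves takes place.

\begin{proposition}
For $v=142396857$ and $\gamma=(4,6,3,3)$,
\[\#\PD(v,\gamma)=1\quad\text{and}\quad\#\GKKoh(v,\gamma)\geq2.\]
\end{proposition}

\begin{proof}
Let $P\in\PD(v,\gamma)$. Since $v$ preserves $[1]$ and $[4]$, the letters $1$ and $4$ do not occur, so $P_2=876532$. A letter $2$ in $P_1$ would cause the values $2,3$ to be compared in $P_1$ or $P_2$. So $P_1$ has no $2$, and it has at least three of $8,7,6,5$. The choices $865$ and $765$ turn $56789$ into $75698$ and $85679$. The choices $8765$ and $876$ give $95678$ and $59678$, after which $P_2$ carries $8$ past $6$. As $6$ precedes $7$ and $8$ in $v$, we must have $P_1=8753$.

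The first two rows now give $142396587$, which a letter $7$ turns into $v$. Before that letter, rows $3$ and $4$ can use only $5,6,8$, and after it only $5,7$. This leaves exactly one pipe dream, $8753|876532|865|875$.

The nonempty columns of $D(v)$ are $D_2=D_3=\{2\}$, $D_5=\{5,6,7\}$, $D_6=D_8=\{5\}$, and $D_7=\{5,7\}$. Apply
\[
(\hat2)_3\,(643X)_5\,(543\hat2)_8\,(543)_7\,(\hat543)_6\,(76)_7\,(764Y)_5\,(5\hat4\hat3)_7\,(\hat55)_6\,(5)_5
\]
with $(X,Y)=(\hat2,\varnothing)$ or $(2,\hat3)$. With $\bx$ for a box and $\gh$ for a ghost, the results are
\[
\begin{array}{c|cccccc}
 &2&3&5&6&7&8\\ \hline
1&\cdot&\bx&\bx&\cdot&\bx&\bx\\
2&\bx&\gh&\gh&\bx&\bx&\gh\\
3&\cdot&\cdot&\bx&\gh&\gh&\cdot\\
4&\cdot&\cdot&\bx&\gh&\gh&\cdot
\end{array}
\qquad\text{and}\qquad
\begin{array}{c|cccccc}
 &2&3&5&6&7&8\\ \hline
1&\cdot&\bx&\bx&\cdot&\bx&\bx\\
2&\bx&\gh&\bx&\bx&\bx&\gh\\
3&\cdot&\cdot&\gh&\gh&\gh&\cdot\\
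4&\cdot&\cdot&\bx&\gh&\gh&\cdot
\end{array}
\]
and both have weight $\gamma$.
\end{proof}

\begin{proposition}
For $u=123765948$ and $\beta=(4,4,4,4,1)$,
\[\#\PD(u,\beta)=3\quad\text{and}\quad\#\GKKoh(u,\beta)=2.\]
\end{proposition}

\begin{proof}
A pipe dream of $u$ uses only the letters $4,\ldots,8$, and it must use $7$. The first $7$ inverts a value in $[7]$ with one in $\{8,9\}$, so it leaves $948$ in the last three positions. After that, the letters $6$ and $8$ are impossible. For weight $\beta$, the first $7$ therefore lies in row $4$ or $5$. Hence $P_1=P_2=P_3=8654$, which gives $123765498$, and $P_4|P_5$ is one of $8654|7$, $8754|7$, $8754|5$. All three produce $u$.

The nonempty columns of $D(u)$ are $D_4=\{4,5,6,7\}$, $D_5=\{4,5\}$, $D_6=\{4\}$, and $D_8=\{7\}$. The moves
\[(63X)_4\,(5\hat3\hat2)_5\,(\hat4\hat3\hat2)_6\,(765\hat4\hat3\hat2)_8\,(576Y)_4\]
with $(X,Y)=(\hat2,\varnothing)$ or $(2,\hat5)$ give two diagrams of weight $\beta$. Their ghosts in column $4$ lie in rows $2$ and $5$, respectively.

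For the upper bound we follow the outline of \cite{StD}, helped by Lemma~\ref{lem:ineq}. Since $\#(D_4\setminus D_8)=3$, that lemma shows that at all times
\begin{equation}
\label{eq:48}
\text{no occupied cell of column $8$ is lower than the lowest box of column $4$.}
\end{equation}
Fix a sequence of moves ending at a diagram $E$ of weight $\beta$. Rows $1$ through $4$ of $E$ are full in columns $4,5,6,8$. An empty cell can be filled only from below, so $(4,6)$ is always occupied, and the boxes $(4,4)$ and $(4,5)$ never move. If $(5,5)$ were occupied in $E$, it would likewise have held $(5,4)$ in place, contrary to $\beta_5=1$. By \eqref{eq:48}, the occupied cell in row $5$ is not $(5,8)$ either, so it is $(5,4)$. By Lemma~\ref{lem:threads}, $E$ is now determined by the row of the single ghost of column $4$, which is $2$, $3$, or $5$. Suppose it is $3$.

Let $\tau$ be the move at which the box $(5,5)$ jumps to $(3,5)$. That box later leaves row $3$, at which time $(3,6)$ is empty. Later $(3,6)$ is filled from $(4,6)$, at which time $(4,8)$ is empty. Later still, $(4,8)$ is filled from below. So at time $\tau$, column $8$ has an occupied cell below row $4$, and hence below row $5$, as $(5,5)$ is rightmost. By \eqref{eq:48}, column $4$ then has a box below row $5$, besides its unmoved boxes in rows $4$ and $5$. It thus has at most one box above row $4$.

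After $\tau$ the cell $(3,5)$ stays occupied, since nothing could refill it. So no later move starts at $(3,4)$. The ghost at $(3,4)$ cannot have passed the box $(4,4)$, so it was created in place before $\tau$. No box can pass this ghost, so $(1,4)$ and $(2,4)$ cannot both be boxes in $E$. This is a contradiction.
\end{proof}

\section{1432-Avoiding Permutations}
\label{sec:1432}

\subsection{Fan--Guo's Tableaux Formula}

\begin{definition}
A \emph{set-valued Rothe tableau} $T\in\SVRT(w)$ assigns a nonempty set of positive integers to each cell of $D(w)$, subject to the row, column, and flag conditions
\begin{align}
\max T(r,d)&\leq\min T(r,c)\quad\text{for } c<d,\label{eq:row}\\
\max T(r,c)&<\min T(s,c)\quad\text{for } r<s,\label{eq:col}\\
\max T(r,c)&\leq r.\label{eq:flag}
\end{align}
Let $\wt(T)_i$ be the number of cells whose set contains $i$.
\end{definition}

\begin{theorem}[{\cite[Corollary~1.2]{FG}}]
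\label{thm:fg}
For every 1432-avoiding $w$,
\[\mathfrak{G}_w=\sum_{T\in\SVRT(w)}(-1)^{|\wt(T)|-\ell(w)}x^{\wt(T)}.\]
\end{theorem}

\subsection{Tableaux and Grave Diagrams}

Given a filling $T$ of $D(w)$ by nonempty subsets of $[n]$ satisfying \eqref{eq:col}, define a grave diagram $\Theta_w(T)$ as follows. Each $(r,c)\in D(w)$ contributes to column $c$ a box in row $\min T(r,c)$ and ghosts in the other rows of $T(r,c)$. These contributions are exactly the threads of $\Theta_w(T)$, in order. So $\Theta_w$ is injective and preserves weight.

Given $E\in\GKKoh(w)$, let $\Xi_w(E)$ fill the $k$th cell of column $c$ of $D(w)$ with the rows of the $k$th thread of column $c$ of $E$. Thus $(r,c)$ receives thread number $\#(D_c\cap[r])$. By Lemma~\ref{lem:threads}, this filling is defined and satisfies \eqref{eq:flag}. By construction it satisfies \eqref{eq:col}, and $\Theta_w(\Xi_w(E))=E$.

\subsection{The Easy Inclusion}

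The move sequence in the next proof is the one implicit in the induction of \cite[Section~4.4]{StD}.

\begin{proposition}
\label{prop:easy}
For every $w\in S_n$, $\Theta_w(\SVRT(w))\subseteq\SKKoh(w)$.
\end{proposition}

\begin{proof}
Let $T\in\SVRT(w)$. If $(r,c),(s,d)\in D(w)$ with $s\leq r$ and $c<d$, then $(s,c)\in D(w)$ by \eqref{eq:nw}, so
\begin{equation}
\label{eq:ne}
\max T(s,d)\leq\min T(s,c)\leq\min T(r,c).
\end{equation}
Take the boxes of $D(w)$ row by row from the top, and from right to left in each row. Raise the box $(r,c)$ one row at a time to row $p=\min T(r,c)$, leaving ghosts in the other rows of $T(r,c)$. These moves are legal. Indeed, the boxes not yet taken lie below row $r$ or left of column $c$. The threads already built lie strictly above row $p$ if they are in column $c$, by \eqref{eq:col}, and weakly above row $p$ if they are further right, by \eqref{eq:ne}. The final diagram is $\Theta_w(T)$.
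\end{proof}

\subsection{The Row Condition and 1432-Avoidance}

\begin{proposition}
\label{prop:hard}
If $w$ avoids 1432, then $\Xi_w(\GKKoh(w))\subseteq\SVRT(w)$.
\end{proposition}

\begin{proof}
Let $E\in\GKKoh(w)$ and $T=\Xi_w(E)$. Only \eqref{eq:row} needs proof. Take $r\in D_c\cap D_d$ with $c<d$, and put $i=\min T(r,c)$, so that $b_c(i)=\#(D_c\cap[r])$. If $[r]\subseteq D_c$, then $i\geq b_c(i)=r\geq\max T(r,d)$, as required.

Otherwise $w(a)<c$ for some $a<r$. Then no position $j$ with $r<j<w^{-1}(c)$ has $c<w(j)\leq d$, since $a,r,j,w^{-1}(c)$ would be a 1432-pattern. It follows that $w^{-1}(d)>w^{-1}(c)$, and that $w(s)>d$ for every $s\in D_c$ with $s>r$. Hence $D_c\setminus D_d\subseteq[r]$. Lemma~\ref{lem:ineq} and \eqref{eq:nw} now give
\[
e_d(i)\ \geq\ \#(D_c\cap[r])-\#(D_c\setminus D_d)\ =\ \#(D_c\cap D_d\cap[r])\ =\ \#(D_d\cap[r]).
\]
So the thread assigned to $(r,d)$ ends weakly above row $i$. That is, $\max T(r,d)\leq i$.
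\end{proof}

The same two cases for column $c$ appear in \cite[Section~2.2]{FG} and \cite[Section~4.6]{StD}.

\subsection{The Bijection}

\begin{theorem}
\label{thm:main}
Let $w$ avoid 1432. Then $\Theta_w\colon\SVRT(w)\to\KKoh(w)$ is a weight-preserving bijection whose inverse is $\Xi_w$, and $\SKKoh(w)=\KKoh(w)=\GKKoh(w)$.
\end{theorem}

\begin{proof}
Since $\Theta_w(\Xi_w(E))=E$, Propositions~\ref{prop:easy} and~\ref{prop:hard} give
\[\Theta_w(\SVRT(w))\subseteq\SKKoh(w)\subseteq\KKoh(w)\subseteq\GKKoh(w)\subseteq\Theta_w(\SVRT(w)).\]
So these sets are equal, and we have seen that $\Theta_w$ is injective and preserves weight.
\end{proof}

\begin{corollary}
Conjectures~\ref{conj:ry} and~\ref{conj:rob} are true for every 1432-avoiding permutation.
\end{corollary}

\begin{proof}
Compare coefficients in Theorems~\ref{thm:pd} and~\ref{thm:fg}, and apply Theorem~\ref{thm:main}.
\end{proof}

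\section{Simple \texorpdfstring{$K$}{K}-Kohnert Moves}
\label{sec:simple}

In \cite[Section~5]{StD}, Theorem~\ref{thm:char} below is deduced with the help of Kohnert's rule and a second theorem of Fan and Guo. We replace both by an explicit diagram.

\begin{proposition}
\label{prop:simple}
For every $w\in S_n$, $\Theta_w(\SVRT(w))=\SKKoh(w)$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:easy}, it suffices to show that a simple move on $E$ preserves \eqref{eq:row} for $T=\Xi_w(E)$. A simple move from $(q,c)$ changes one set $T(r,c)$. Its minimum drops from $q$ to $q-1$, and its maximum does not grow. For $d>c$ we had $\max T(r,d)\leq q$, and equality is impossible because $(q,d)$ is empty.
\end{proof}

\begin{theorem}
\label{thm:char}
A permutation $w$ avoids 1432 if and only if $\SKKoh(w)=\KKoh(w)$.
\end{theorem}

\begin{proof}
One direction is in Theorem~\ref{thm:main}. For the other, let $a<r'<s'<t$ be a 1432-pattern, and put $c=w(t)$ and $d=w(s')$. Then $r'\in D_c\cap D_d$ and $s'\in D_c\setminus D_d$. So there are consecutive elements $r<s$ of $D_c$ with $a<r$, $r\in D_d$, and $s\notin D_d$. For $j=a$ and for $r<j<s$ we have $w(j)<c$, so row $j$ of $D(w)$ is empty from column $c$ on.

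Consider the boxes of row $s$ from column $c$ on. By ordinary moves, raise them all to row $r+1$, rightmost first. Then move each of them once more, rightmost first. This is possible because each of their columns has an empty cell in row $a$. Call the result $E$. Column $d$ is untouched, so $\Xi_w(E)(r,d)=\{r\}$. In column $c$ a box has jumped over $(r,c)$, so there are now $\#(D_c\cap[r])$ boxes above row $r$, and $\min\Xi_w(E)(r,c)<r$. Thus \eqref{eq:row} fails, and $E\in\KKoh(w)\setminus\SKKoh(w)$ by Proposition~\ref{prop:simple}.
\end{proof}

\appendix

\section{Pipe Dreams and Rothe Tableaux}
\label{sec:app}

Fan and Guo prove Theorem~\ref{thm:fg} with divided differences. Huang and Striker \cite[Remark~5.23]{HS} remark that the tableaux are in direct bijection with pipe dreams, and we supply a proof. The idea of recording the row in which each inversion occurs is known for reduced pipe dreams; see \cite{FGRS,AF}.

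Identify the cell $(r,c)\in D(w)$ with the inversion $\{c,w(r)\}$. For $P\in\PD(w)$, let $T_P(r,c)$ be the set of $t$ such that $P_t$ compares this pair. Theorem~\ref{thm:fg} follows from Theorem~\ref{thm:pd} and the next statement.

\begin{proposition}
If $w$ avoids 1432, then $P\mapsto T_P$ is a weight-preserving bijection $\PD(w)\to\SVRT(w)$.
\end{proposition}

\begin{proof}
\textbf{Step 1: $T_P$ is a tableau.}
A letter $k$ leaves the smaller value in position $k+1$, which the rest of its row does not touch. So each value is the smaller member of at most one comparison per row. Hence $\wt(T_P)=\wt(P)$, and the sets in a column of $T_P$ are disjoint. The rows after $P_r$ do not touch position $r$, which therefore holds $w(r)$. This gives \eqref{eq:flag}.

Fix $(r,c)\in D(w)$. We check \eqref{eq:row} and \eqref{eq:col} against cells $(r,d)$ with $d>c$ and $(s,c)$ with $s>r$. If $[r]\subseteq D_c$, then disjointness and \eqref{eq:flag} force $T_P(i,c)=\{i\}$ for $i\leq r$, and both conditions follow. Otherwise $w(a)<c$ for some $a<r$. Avoidance of 1432 then shows that $c$ precedes $d$ in $w$, and that $w(r)<w(s)$. So $c$ is always left of $d$, and once $w(r)$ has passed $c$ it is never adjacent to $d$. This gives \eqref{eq:row}. Likewise $w(r)$ is always left of $w(s)$, and once $c$ has passed $w(s)$ it is never adjacent to $w(r)$. With disjointness, this gives \eqref{eq:col}.

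\medskip
\noindent\textbf{Step 2: Injectivity.}
Suppose the first difference between $P$ and $P'$ is a letter $k$ that lies in $P_t$ but not in $P'_t$. The pair it compares is not compared in $P'_t$, because larger letters do not touch position $k$ and smaller letters do not touch position $k+1$. So $T_P\neq T_{P'}$.

\medskip
\noindent\textbf{Step 3: Surjectivity.}
Given $T\in\SVRT(w)$, list its entries in increasing order, taking equal entries from right to left. For each entry $t\in T(r,c)$ in turn, append to $P_t$ the letter
\begin{align*}
k(r,c)&=1+\#\{i\mid i<r\text{ or }w(i)<c\}\\
&=c+\#\{i<r\mid w(i)>c\}\ =\ r+\#\{i>r\mid w(i)<c\}.
\end{align*}
We have $t\leq r\leq k(r,c)<n$, as the first count omits $r$ and $w^{-1}(c)$. If also $t\in T(s,d)$ with $d>c$, then $s\geq r$, since the second inequality in \eqref{eq:ne} is strict for $s<r$. The first count then gives $k(s,d)>k(r,c)$, because it gains $i=w^{-1}(c)$. So $P$ is a pipe dream.

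We claim that each letter $k=k(r,c)$ compares the pair $\{c,w(r)\}$. By induction, when it is read, the current inversions are the cells that have already appeared in the list. By \eqref{eq:col} and \eqref{eq:ne}, these include all other cells weakly northeast of $(r,c)$, and no other cell weakly southwest of it. In particular they include all of column $w(r)$ and none of row $w^{-1}(c)$.

In any permutation, the position of a value $z$ is $z$, plus the number of larger values to its left, minus the number of smaller values to its right. Suppose $(r,c)$ has not yet appeared. The current inversions involving $c$ are the cells above $(r,c)$ in its column, so $c$ is in position $k$. The inversions involving $w(r)$ that are still missing are $(r,c)$ and the cells to its left in its row. As the final position of $w(r)$ is $r$, its current position is $k+1$. If $(r,c)$ has appeared, the same count exchanges these two positions. This proves the claim, so $P\in\PD(w)$ and $T_P=T$.
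\end{proof}

\end{document}
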